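\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}

\title{The critical price of the American Asian call near maturity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the behavior near maturity of the exercise boundary of the fixed strike American call on the arithmetic average, in the Black--Scholes model. We prove an expansion which is uniform in the current value of the average. Its coefficient is the free boundary of an optimal stopping problem for integrated Brownian motion. This coefficient is exactly constant beyond an explicit threshold, leaves that constant with a contact of infinite order, and diverges at the strike. When the average is exponentially close to the strike, the boundary is governed by the price of the European Asian call.
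\end{abstract}

\maketitle

\section*{Introduction}

For the standard American put in the Black--Scholes model, the rate at which the critical price $b(t)$ reaches its limit at maturity is well understood. Let $\theta=T-t$ be the time to maturity, $K$ the strike, $\sigma$ the volatility, and $r,\delta$ the interest and dividend rates. By the work of Barles, Burdeau, Romano and Samsoen \cite{BBRS}, Lamberton \cite{L} and Lamberton and Villeneuve \cite{LV},
\[
\frac{b(T)-b(t)}{\sigma b(T)}\sim
\begin{cases}
\sqrt{\theta|\ln\theta|}&\text{if } r>\delta,\\
\sqrt{2\theta|\ln\theta|}&\text{if } r=\delta,\\
y_0\sqrt\theta&\text{if } r<\delta,
\end{cases}
\]
where $y_0=0.6388\ldots$ is a universal constant.

Much less is known for American Asian options, whose payoff depends on the running average $A_t$ of the stock price $S_t$. With a floating strike, the problem reduces to one space dimension \cite{HJ,DK}. In that case, Bokes and \v{S}ev\v{c}ovi\v{c} \cite{BS} postulated an expansion of the boundary in $\sqrt\theta$ and computed its coefficient, which is again $y_0$.

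For the fixed strike payoff $(A_t-K)^+$ there is no such reduction. The pricing equation is a degenerate obstacle problem of Kolmogorov type, and the critical price $b(t,a)$ depends on the current average $a$. Qualitative properties of exercise regions are studied in \cite{DK}. Existence and regularity of solutions are treated in \cite{Pa,MP,FNPP}, and their regularity up to maturity in \cite{NPP}. Recently, Jeon, Kim and Oh \cite{JKO} proved that $b$ is locally $C^{1,\gamma}$ in the open set $\{0<t<T,\ a>K\}$. These works give no rate for $b$ at maturity, and we know of none in the literature. One difficulty is that the limits $t\to T$ and $a\downarrow K$ do not commute: $b(t,K+)=0$ for every $t<T$, whereas $b(T,K+)=K$.

In this paper we obtain the behavior of $b$ at maturity in every regime. Set
\begin{equation}\label{xizeta}
\xi=a+rt(a-K),\qquad \zeta=\frac{t(a-K)}{\sigma\xi\,\theta^{3/2}}.
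\end{equation}
We prove (see Theorem \ref{main}) that, uniformly in $a>K$,
\[
b(t,a)=\xi\Bigl(1-\sigma\sqrt\theta\,\varphi(\zeta)+O\bigl(\theta\,\varphi(\zeta)^2\bigr)\Bigr),
\]
where the convex function $\varphi$ does not depend on the parameters of the model. We also show (see Theorem \ref{profile}) that
\[
\varphi(\zeta)=y_0\iff\zeta\ge\tfrac23y_0,
\qquad\qquad
\varphi(\zeta)\sim\sqrt{\tfrac23\ln\tfrac1\zeta}\quad(\zeta\to0).
\]
Thus the strike has no influence on the first order term as soon as $\zeta\geq\frac23y_0$. Below this threshold, $\varphi$ leaves $y_0$ at an exponentially small rate, which we identify in terms of the first zero of the Airy function. In particular, $\varphi$ is not analytic.

The expansion determines the rate as long as $\theta\varphi(\zeta)^2\to0$. In the remaining case, $a-K$ is exponentially small. We then prove (see Theorem \ref{limit}) that, for a stock price below $K$, the critical average exceeds the strike by an amount equivalent to the price of the European Asian call. As a by-product of the method, we also prove the floating strike expansion of \cite{BS}, with its remainder.

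The technique of rescaling along parabolas towards an auxiliary stopping problem is due to Lamberton and Villeneuve \cite{LV} (see also \cite{BL}), and the comparison with a European option goes back to \cite{BBRS,L}. In \cite{LV,BL}, the boundary is recovered from the price through a lower bound for the second derivative, read off the variational inequality. Our equation has a transport term, and we proceed differently. We expand the reward of each stopping time $\tau$ with an error proportional to $\E\tau$, and we absorb this error by convexity. Bounds by a multiple of $\E\tau$ were used in \cite[Appendix 2]{BL} to show that a stopping set is not empty. Here they locate the boundary, and they give the right order for the remainder.

There are four sections. Section 1 sets the notation, and Section 2 states two estimates on stopping times. Section 3 introduces $\varphi$ and proves the uniform expansion. Section 4 deals with averages which are exponentially close to the strike. The two appendices contain the proofs of the estimates and the study of $\varphi$.

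\section{Preliminaries}

Fix $\sigma,K,T>0$ and $r,\delta\ge0$, and let $\mu=r-\delta-\sigma^2/2$. Let $B$ be a standard Brownian motion and $\T_\theta$ the set of stopping times of its augmented filtration with values in $[0,\theta]$. Suppose that at time $t\in(0,T)$ the stock price is $s>0$ and the average is $a>0$. After a further time $u$, they are
\[
S_u=se^{\mu u+\sigma B_u},\qquad A_{t+u}=\frac1{t+u}\Bigl(ta+\int_0^uS_v\,dv\Bigr).
\]
With $\theta=T-t$, the prices of the American and European Asian calls are
\[
V(t,s,a)=\sup_{\tau\in\T_\theta}\E\bigl[e^{-r\tau}(A_{t+\tau}-K)^+\bigr],
\qquad
V_e(t,s,a)=\E\bigl[e^{-r\theta}(A_T-K)^+\bigr].
\]
It is convenient to set
\[
z=t(a-K),\qquad Z_u=z+\int_0^u(S_v-K)\,dv,\qquad D_u=\frac{te^{-ru}}{t+u},\qquad \rho_u=r+\frac1{t+u}.
\]
Then $tV(t,s,a)=\sup_{\tau\in\T_\theta}\E[D_\tau Z_\tau^+]$, and
\begin{equation}\label{gain}
D_uZ_u=z+\int_0^uD_v\,(S_v-K-\rho_vZ_v)\,dv .
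\end{equation}

Since $V\geq V_e>0$, exercise can only be optimal when $a>K$. The function $V$ is continuous in $(s,a)$ and nondecreasing in $s$. As $D\le1$, the function $V-(a-K)$ is nonincreasing in $a$. We define the critical price and the critical average by
\[
b(t,a)=\sup\{s:V(t,s,a)=a-K\},\qquad a^*(t,s)=\inf\{a:V(t,s,a)=a-K\},
\]
with $\sup\emptyset=0$ and $\inf\emptyset=\infty$. Exercise is optimal if and only if $s\le b(t,a)$, or equivalently $a\ge a^*(t,s)$.

For $a>K$, let $\xi$ and $\zeta$ be given by \eqref{xizeta}, so that $\xi=K+\rho_0z$. The integrand in \eqref{gain} equals $s-\xi$ at $v=0$. If $s>\xi$, waiting until it vanishes, or until maturity, is strictly better than exercising. Hence
\begin{equation}\label{trivial}
0\le b(t,a)\le\xi .
\end{equation}
Throughout, $c$ and $C$ are positive constants which may change from line to line. Unless otherwise stated, these constants and those in $O(\cdot)$ depend only on $r,\delta,\sigma,K,T$.

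\section{Two estimates for stopping times}

The two lemmas below are proved in Appendix 1. The first one bounds the contribution of large Brownian paths by a multiple of $\E\tau$. Write $B^*_u=\sup_{v\le u}|B_v|$ and $G(x)=(1+x)^2e^{\sigma x}$.

\begin{lemma}\label{tail}
For all $\tau\in\T_1$ and $M\ge1$,
\[
\E\bigl[G(B^*_\tau)1_{\{B^*_\tau>M\}}\bigr]\le Ce^{-M^2/4}\,\E\tau .
\]
\end{lemma}

The second one is a sufficient condition for immediate exercise. It holds for arbitrary $\mu\in\R$ and $\sigma,\theta>0$.

\begin{lemma}\label{crit}
Let $X_u=\mu u+\sigma B_u$. Let $g:\R\to\R$ be continuous and nondecreasing, with at most exponential growth, and set
\[
m(x)=\E\sup_{u\le\theta}\int_0^ug(x+X_v)\,dv .
\]
Let $x\in\R$ and $h,z>0$ be such that $g(x+h)<0$, and put
\[
\lambda=\frac z{|g(x+h)|},\qquad k=1+2(\sigma^2+\mu^2\theta)\frac\lambda{h^2}.
\]
For every $\tau\in\T_\theta$, there is a number $p\ge0$ such that
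\[
\E\Bigl(z+\int_0^\tau g(x+X_v)\,dv\Bigr)^+-z\le-p\,\bigl(z-k\,m(x+h)\bigr).
\]
If $\lambda\le\theta$, this number also satisfies $\E\tau\le(1+k)\theta p$.
\end{lemma}

\section{The regular case}

\subsection{An optimal stopping problem for integrated Brownian motion}

For $y\in\R$, let
\[
I^y_u=\int_0^u(y+B_v)\,dv,\qquad w_\infty(y)=\sup_{\tau\in\T_1}\E I^y_\tau .
\]
By \cite{LV}, there is a constant $y_0\in(0,1)$ such that $w_\infty(y)=0$ if and only if $y\le-y_0$. It is the positive root of $y^3\Phi(y)=(1-y^2)\Phi'(y)$, where $\Phi$ is the standard normal distribution function (see \cite[Example 1]{CF}).

The Asian call leads to a two-dimensional problem. For $\zeta>0$, define
\begin{gather*}
f_\tau(y,\zeta)=\E(\zeta+I^y_\tau)^+-\zeta,\qquad
w(y,\zeta)=\sup_{\tau\in\T_1}f_\tau(y,\zeta),\\
\varphi(\zeta)=-\sup\{y:w(y,\zeta)=0\}.
\end{gather*}
Let $-\omega=-2.338\ldots$ be the first zero of the Airy function $\mathrm{Ai}$, and set
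\[
\zeta_0=\tfrac23\,y_0,\qquad \kappa=\tfrac2{27}\,\omega^3 .
\]

\begin{theorem}\label{profile}
The function $\varphi$ is finite, convex and nonincreasing on $(0,\infty)$. Moreover:
\begin{enumerate}
\item[(i)] $\varphi(\zeta)=y_0$ for $\zeta\ge\zeta_0$, and $\varphi(\zeta)>y_0$ for $\zeta<\zeta_0$;
\item[(ii)] $\displaystyle\lim_{\varepsilon\downarrow0}\varepsilon^2\ln\bigl(\varphi(\zeta_0-\varepsilon)-y_0\bigr)=-\kappa$;
\item[(iii)] as $\zeta\to0$, $\ \frac32\varphi(\zeta)^2=\ln\frac1\zeta-\ln\ln\frac1\zeta-\ln(2\sqrt{6\pi})+o(1)$.
\end{enumerate}
\end{theorem}

We also need to know that the reward changes at a definite rate across the boundary.

\begin{lemma}\label{slope}
There is a constant $c_*>0$ such that, for all $\zeta>0$ and $0<\eta\le1$,
\begin{enumerate}
\item[(a)] $f_\tau(-\varphi(\zeta)-\eta,\zeta)\le-c_*\eta\,(\zeta\wedge1)\,\E\tau$ for every $\tau\in\T_1$;
\item[(b)] $f_\tau(-\varphi(\zeta)+\eta,\zeta)>c_*\eta\,(\zeta\wedge1)\,\E\tau$ for some $\tau\in\T_1$.
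\end{enumerate}
\end{lemma}

Both results are proved in Appendix 2.

\subsection{Expansion of the reward}

Let $t\in[T/2,T)$ and $a>K$, and write $\varphi$ for $\varphi(\zeta)$. The process $\tilde B_u=B_{\theta u}/\sqrt\theta$ is a standard Brownian motion, and $\theta\tau\in\T_\theta$ if and only if $\tau$ is a stopping time of $\tilde B$ with values in $[0,1]$. In the rest of this section, $I^y$, $f_\tau$ and $\T_1$ refer to $\tilde B$.

\begin{prop}\label{expansion}
There is a constant $C_1$ with the following property. Assume that $\sqrt\theta\,\varphi\le c_0:=\min(y_0,\frac1{4\sigma})$, and let $s=\xi(1+\sigma\sqrt\theta\,y)$ with $|y|\le2\varphi$. Then, for every $\tau\in\T_1$,
\[
f_\tau(y-\eta_0,\zeta)-\varepsilon_\tau
\le\frac{\E[D_{\theta\tau}Z^+_{\theta\tau}]-z}{\sigma\xi\,\theta^{3/2}}
\le f_\tau(y+\eta_0,\zeta)+\varepsilon_\tau ,
\]
where $\eta_0=C_1\sqrt\theta\,\varphi^2$ and $\varepsilon_\tau=C_1\sqrt\theta\,(\zeta\wedge1)\,\E\tau$.
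\end{prop}

\begin{proof}
As $\varphi\ge y_0$, the assumptions give $\theta\le1$ and $\sigma\sqrt\theta|y|\le\frac12$. For $u\in[0,1]$, put
\[
N_u=(1+|y|+\tilde B^*_u)^2\exp(\sigma\sqrt\theta\,\tilde B^*_u).
\]
From $|e^x-1-x|\le x^2e^{|x|}$ we get the pathwise estimate
\[
S_{\theta u}=\xi+\sigma\xi\sqrt\theta\,(y+\tilde B_u)+O(\theta\xi N_u).
\]
We have $K\le\xi$ and $z\le T\xi$. We also have $Z_{\theta u}=z+O(\theta\xi N_u)$, $\rho_{\theta u}=\rho_0+O(\theta)$ and $D_{\theta u}=1+O(\theta)$. Since $K+\rho_0z=\xi$, it follows that
\[
D_{\theta u}(S_{\theta u}-K-\rho_{\theta u}Z_{\theta u})=\sigma\xi\sqrt\theta\,(y+\tilde B_u)+O(\theta\xi N_u).
\]
Let $Y_u=D_{\theta u}Z_{\theta u}/(\sigma\xi\theta^{3/2})$. By \eqref{gain}, and because $N$ is nondecreasing,
\begin{equation}\label{path}
|Y_\tau-\zeta-I^y_\tau|\le C\sqrt\theta\,\tau N_\tau .
\end{equation}

By Theorem \ref{profile}, there is a constant $C_0$ such that $M=C_0\varphi$ satisfies $M\ge1$ and $e^{-M^2/8}\le\zeta\wedge1$, whatever the value of $\zeta$. On $\{\tilde B^*_\tau\le M\}$, we have $N_\tau\le C\varphi^2$, because $\sqrt\theta M\le C_0c_0$. On the complement, $N_\tau\le C\varphi^2G(\tilde B^*_\tau)$. Thus, if $C_1$ is large enough, \eqref{path} gives
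\[
|Y_\tau-\zeta-I^y_\tau|\le\eta_0\tau+H,\qquad
H=C\sqrt\theta\,\varphi^2G(\tilde B^*_\tau)1_{\{\tilde B^*_\tau>M\}}.
\]
Since $I_\tau^{y\pm\eta_0}=I^y_\tau\pm\eta_0\tau$, we obtain
\[
(\zeta+I^{y-\eta_0}_\tau)^+-H\le Y_\tau^+\le(\zeta+I^{y+\eta_0}_\tau)^++H .
\]
Finally, $\varphi^2e^{-M^2/8}$ is bounded, so Lemma \ref{tail} yields
\[
\E H\le C\sqrt\theta\,\varphi^2e^{-M^2/4}\,\E\tau\le C\sqrt\theta\,(\zeta\wedge1)\,\E\tau .\qedhere
\]
\end{proof}

\subsection{Rate of convergence of the critical price}

We can now prove the first main result.

\begin{theorem}\label{main}
There is a constant $C$ such that, for all $t\in[T/2,T)$ and all $a>K$,
\[
\Bigl|\frac{b(t,a)}\xi-1+\sigma\sqrt\theta\,\varphi(\zeta)\Bigr|\le C\,\theta\,\varphi(\zeta)^2 ,
\]
where $\xi$ and $\zeta$ are defined by \eqref{xizeta}.
\end{theorem}

\begin{proof}
Let $\eta=C_1\sqrt\theta/c_*$. Since $\varphi\ge y_0$, we can choose a constant $c_1\in(0,c_0]$ such that $\sqrt\theta\,\varphi\le c_1$ implies $\eta\le1$ and $\eta_0+\eta\le\varphi$. If $\sqrt\theta\,\varphi>c_1$, then by \eqref{trivial} the left-hand side is at most $1+\sigma\sqrt\theta\,\varphi\le C\theta\varphi^2$. So assume that $\sqrt\theta\,\varphi\le c_1$.

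\smallskip\noindent\textbf{Lower bound for $b$.}
Take $y=-\varphi-\eta_0-\eta$. By Lemma \ref{slope}(a), we have $f_\tau(y+\eta_0,\zeta)+\varepsilon_\tau\le0$ for every $\tau$. Proposition \ref{expansion} then shows that exercise is optimal at $s=\xi(1+\sigma\sqrt\theta\,y)$, so $b(t,a)\ge s$.

\smallskip\noindent\textbf{Upper bound for $b$.}
Take $y=-\varphi+\eta_0+\eta$. By Lemma \ref{slope}(b), we have $f_\tau(y-\eta_0,\zeta)-\varepsilon_\tau>0$ for some $\tau$. Hence exercise is not optimal at $s=\xi(1+\sigma\sqrt\theta\,y)$, so $b(t,a)<s$.

\smallskip
The left-hand side is therefore at most $\sigma\sqrt\theta(\eta_0+\eta)\le C\theta\varphi^2$.
\end{proof}

Combining Theorems \ref{main} and \ref{profile} gives three regimes.

\begin{cor}\label{regimes}
Let $t\to T$.
\begin{enumerate}
\item[(i)] If $a>K$ is fixed, then, with $b(T,a)=a+rT(a-K)$,
\[
b(t,a)=b(T,a)\bigl(1-y_0\sigma\sqrt\theta+O(\theta)\bigr).
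\]
\item[(ii)] If $(a-K)/\theta^{3/2}\to\lambda\in(0,\infty)$, then
\[
\frac{K-b(t,a)}{\sigma K}\sim\varphi\Bigl(\frac{\lambda T}{\sigma K}\Bigr)\sqrt\theta .
\]
The coefficient equals $y_0$ if and only if $\lambda\ge2y_0\sigma K/(3T)$.
\item[(iii)] If $a>K$, $(a-K)/\theta^{3/2}\to0$ and $\theta\ln(a-K)\to0$, then
\[
\frac{K-b(t,a)}{\sigma K}\sim\sqrt{\frac{2\theta}3\ln\frac{\theta^{3/2}}{a-K}} .
\]
\end{enumerate}
\end{cor}

\subsection{The floating strike call}

Let $V_f(t,s,a)=\sup_{\tau\in\T_\theta}\E[e^{-r\tau}(S_\tau-A_{t+\tau})^+]$. This function is positive and homogeneous of degree one in $(s,a)$. Since $\E[e^{-r\tau}S_\tau]\le s$, the function $V_f-(s-a)$ is nonincreasing in $s$. So exercise is optimal if and only if $s\ge a\,b_f(t)$, for a critical ratio $b_f(t)$. The next statement is the expansion proposed in \cite{BS}, where it is written for $1/b_f$.

\begin{prop}
If $r>\delta$, then, as $t\to T$,
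\[
b_f(t)=\frac{1+rT}{1+\delta T}\bigl(1+y_0\sigma\sqrt\theta\bigr)+O(\theta).
\]
\end{prop}

\begin{proof}
Let $a=1$, $\xi_f=(1+rt)/(1+\delta t)$ and $s=\xi_f(1-\sigma\sqrt\theta\,y)$ with $|y|\le1$. This time, take $\tilde B_u=-B_{\theta u}/\sqrt\theta$. The drift of $e^{-ru}(S_u-A_{t+u})$ is
\[
e^{-ru}\Bigl[\rho_uA_{t+u}-\Bigl(\delta+\frac1{t+u}\Bigr)S_u\Bigr].
\]
Note that $(\delta+1/t)\xi_f=\rho_0$. As in the proof of Proposition \ref{expansion}, the drift at time $\theta u$ equals $\rho_0\sigma\sqrt\theta(y+\tilde B_u)+O(\theta G(\tilde B^*_u))$. Lemma \ref{tail} with $M=1$ gives $\E[\tau G(\tilde B^*_\tau)]\le C\E\tau$ for $\tau\in\T_1$.

Since $\xi_f$ stays away from $1$, for small $\theta$ we have
\[
(A_{t+\theta\tau}-S_{\theta\tau})^+\le CG(\tilde B^*_\tau)1_{\{\tilde B^*_\tau>c/\sqrt\theta\}} .
\]
By Lemma \ref{tail}, the expectation of this term is at most $C\theta^2\E\tau$. Hence there is a constant $C_2$ such that
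\[
\E I_\tau^{y-C_2\sqrt\theta}
\le\frac{\E[e^{-r\theta\tau}(S_{\theta\tau}-A_{t+\theta\tau})^+]-(s-1)}{\rho_0\sigma\theta^{3/2}}
\le\E I_\tau^{y+C_2\sqrt\theta}.
\]
By the definition of $y_0$, exercise is optimal for $y=-y_0-C_2\sqrt\theta$, and it is not for $y=-y_0+2C_2\sqrt\theta$.
\end{proof}

\section{The limit case}

We now fix a stock price $s<K$ and look for the averages at which exercise is optimal. Let
\[
\Pi(\theta,s)=\E\Bigl(\int_0^\theta(S_v-K)\,dv\Bigr)^+,\qquad
\Pi^*(\theta,s)=\E\sup_{u\le\theta}\int_0^u(S_v-K)\,dv .
\]
Pirjol and Zhu \cite[Theorem 2 and Proposition 12]{PZ} proved that, for $s<K$,
\begin{equation}\label{PZ}
\lim_{\theta\to0}\theta\ln\Pi(\theta,s)=-\frac{J(K/s)}{\sigma^2},
\end{equation}
where, for $x>1$,
\[
J(x)=\inf\Bigl\{\frac12\int_0^1\dot\chi^2:\ \chi(0)=0,\ \int_0^1e^{\chi}=x\Bigr\}
=\frac{\beta^2}2-\beta\tanh\frac\beta2,\qquad\frac{\sinh\beta}\beta=x,\ \ \beta>0 .
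\]
The function $J$ is a continuous increasing bijection from $(1,\infty)$ onto $(0,\infty)$.

\begin{theorem}\label{limit}
For every $s\in(0,K)$, as $t\to T$,
\[
a^*(t,s)-K\sim V_e(t,s,K).
\]
Consequently, if $a>K$ depends on $t$ and $-\theta\ln(a-K)\to\ell\in(0,\infty)$, then
\[
b(t,a)\longrightarrow K\frac\beta{\sinh\beta},\qquad\text{where }\ \frac{\beta^2}2-\beta\tanh\frac\beta2=\sigma^2\ell .
\]
If $-\theta\ln(a-K)\to\infty$, then $b(t,a)\to0$.
\end{theorem}

The proof relies on the fact that, from $a=K$, even a holder who knows the future gains almost nothing by exercising early.

\begin{lemma}\label{prophet}
For $s<K$, we have $\Pi^*(\theta,s)\sim\Pi(\theta,s)$ as $\theta\to0$.
\end{lemma}

\begin{proof}
Take $z=0$. The function $Z^+$ has derivative $1_{\{Z>0\}}(S-K)$ almost everywhere, so
\begin{equation}\label{sup}
\sup_{u\le\theta}Z_u\le Z_\theta^++\int_0^\theta1_{\{Z_v>0\}}(K-S_v)^+\,dv .
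\end{equation}
Therefore $0\le\Pi^*-\Pi\le K\int_0^\theta\PP(Z_v\ge0,\,S_v\le K)\,dv$. Let $x=K/s$. The last event means that the path $(\mu vu+\sigma B_{vu})_{0\le u\le1}$ belongs to the closed set
\[
F=\Bigl\{\chi\in C[0,1]:\ \chi(0)=0,\ \int_0^1e^\chi\ge x\ge e^{\chi(1)}\Bigr\}.
\]
The drift tends to zero uniformly as $v\to0$, so Schilder's theorem gives
\[
\limsup_{v\to0}v\ln\PP(Z_v\ge0,\,S_v\le K)\le-\frac{J'}{\sigma^2},\qquad J'=\min_{\chi\in F}\frac12\int_0^1\dot\chi^2 .
\]
In view of \eqref{PZ}, it suffices to show that $J'>J(x)$.

Let $\chi$ be a minimizer. It cannot be nondecreasing, since $x>1$ would then force $e^{\chi(1)}>\int_0^1e^\chi$. Hence $\bar\chi(u)=\int_0^u|\dot\chi|$ satisfies $\bar\chi\ge\chi$ and $\bar\chi\ne\chi$, so that $\int_0^1e^{\bar\chi}>x$. There is thus $\gamma\in(0,1)$ with $\int_0^1e^{\gamma\bar\chi}=x$, and $J(x)\le\gamma^2J'<J'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
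We have $tV_e(t,s,K)=D_\theta\Pi(\theta,s)$ and $D_\theta\to1$. If $a^*=a^*(t,s)$ is finite, then $a^*-K=V(t,s,a^*)\ge V_e(t,s,K)$. This is the lower bound.

For the upper bound, let $j=J(K/s)/\sigma^2$ and fix $\eta>0$. We apply Lemma \ref{crit} with
\[
g(x)=e^x-K,\qquad x=\ln s,\qquad z=(1+\eta)\Pi(\theta,s),\qquad h=e^{-j/(3\theta)} .
\]
By \eqref{PZ}, $\lambda/h^2\to0$, so $k\to1$. Choose $s'\in(s,K)$ with $J(K/s')/\sigma^2>5j/6$. The function $\Pi^*(\theta,\cdot)$ is convex and nonnegative, so for small $\theta$
\[
m(x+h)=\Pi^*(\theta,se^h)\le\Pi^*(\theta,s)+\frac{s(e^h-1)}{s'-s}\,\Pi^*(\theta,s').
\]
By Lemma \ref{prophet} and \eqref{PZ}, the first term on the right is equivalent to $\Pi(\theta,s)$. The second is at most $e^{-7j/(6\theta)}=o(\Pi(\theta,s))$ for small $\theta$. Hence $k\,m(x+h)\le z$ for small $\theta$, and then $\E[D_\tau Z_\tau^+]\le\E Z_\tau^+\le z$ for every $\tau\in\T_\theta$. This means that $t(a^*-K)\le(1+\eta)\Pi(\theta,s)$, which proves the equivalence.

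In particular, $-\theta\ln(a^*(t,s)-K)\to J(K/s)/\sigma^2$. Now let $-\theta\ln(a-K)\to\ell\in(0,\infty]$. For $t$ close to $T$, we have $b(t,a)\ge s$ if $J(K/s)>\sigma^2\ell$, and $b(t,a)<s$ if $J(K/s)<\sigma^2\ell$. The last two assertions follow.
\end{proof}

\begin{remark}\rm
The remainder in Theorem \ref{main} cannot be replaced by $o(\theta\varphi(\zeta)^2)$. Take $a=K+e^{-\ell/\theta}$. Then $\sigma\sqrt\theta\,\varphi(\zeta)\to\alpha:=\sigma\sqrt{2\ell/3}$. Since $J(1+x)=\frac32x^2-\frac95x^3+O(x^4)$ (see \cite{PZ}), Theorem \ref{limit} shows that the limit of $b(t,a)/\xi$ is $1-\alpha+\frac25\alpha^2+O(\alpha^3)$ for small $\ell$.
\end{remark}

\section*{Appendix 1: Proofs of the estimates of Section 2}

\begin{proof}[Proof of Lemma \ref{tail}]
Let $\tau_1=\inf\{u:|B_u|=1\}$. Then $\PP(\tau_1\le\tau)\le\E B^2_{\tau_1\wedge\tau}\le\E\tau$. The variable
\[
U=1+\sup_{u\le1}|B_{\tau_1+u}-B_{\tau_1}|
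\]
is independent of the past at time $\tau_1$. On $\{B^*_\tau>M\}$, we have $\tau_1\le\tau$ and $B^*_\tau\le U$. The expectation to be estimated is therefore at most
\[
\PP(\tau_1\le\tau)\,\E\bigl[G(U)1_{\{U>M\}}\bigr]\le\E\tau\;e^{-M^2/4}\,\E\bigl[G(U)e^{U^2/4}\bigr].
\]
The last factor is finite because $\PP(U>1+x)\le2e^{-x^2/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{crit}]
Let $\tau_h=\inf\{u:X_u=h\}$, $\tau'=\tau\wedge\tau_h\wedge\lambda$ and $p=\E\tau'/\lambda$. Before $\tau_h$, we have $g(x+X_v)\le-z/\lambda$. Hence
\[
\Bigl(z+\int_0^\tau g(x+X_v)\,dv\Bigr)^+\le z\Bigl(1-\frac{\tau'}\lambda\Bigr)
+1_{\{\tau_h<\tau\}}\sup_{u\le\theta}\int_{\tau_h}^{\tau_h+u}g(x+X_v)\,dv .
\]
By the strong Markov property, the right-hand side has expectation $z-pz+\PP(\tau_h<\tau)\,m(x+h)$. On $\{\tau_h<\tau\}$, either $\tau'=\lambda$ or $X_{\tau'}=h$. Since $\E X_{\tau'}^2\le2(\sigma^2+\mu^2\theta)\E\tau'$, we get
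\[
\PP(\tau_h<\tau)\le\frac{\E\tau'}\lambda+\frac{\E X_{\tau'}^2}{h^2}\le kp .
\]
This proves the first inequality. If $\lambda\le\theta$, then $\tau/\theta\le\tau'/\lambda+1_{\{\tau_h<\tau\}}$, which gives the second.
\end{proof}

\section*{Appendix 2: Properties of $\varphi$}

In this appendix, Lemma \ref{crit} is used with $\mu=0$, $\sigma=\theta=1$ and $g(y)=y$. Thus $m(y)=\E\sup_{u\le1}I^y_u$.

\subsection*{A Gaussian estimate}
We claim that, as $x\to\infty$,
\begin{equation}\label{gauss}
m(-x)\sim\E(I_1^{-x})^+\sim q(x):=\frac{e^{-3x^2/2}}{3\sqrt{6\pi}\,x^2}.
\end{equation}
The second equivalence holds because $I_1^{-x}$ is Gaussian with mean $-x$ and variance $1/3$. For the first, we have, as in \eqref{sup},
\[
\sup_{u\le1}I^{-x}_u\le(I_1^{-x})^++\int_0^11_{\{I_v^{-x}>0\}}(x-B_v)^+\,dv .
\]
The variable $\Gamma_v=\frac3v\int_0^vB_u\,du-B_v$ is centered Gaussian with variance $v$, and
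\[
\Gamma_v-2x=\frac3vI_v^{-x}+x-B_v .
\]
So the integrand is at most $(\Gamma_v-2x)^+$, whose expectation is at most $e^{-2x^2}=o(q(x))$. This proves \eqref{gauss}.

\subsection*{Finiteness and convexity}
Let $0<\zeta\le1$ and $y\le-2$. In Lemma \ref{crit} with $h=1$ and $z=\zeta$, we have $\lambda\le1$ and $k\le3$. Hence
\begin{equation}\label{anchor}
6\,m(y+1)\le\zeta\quad\Longrightarrow\quad f_\tau(y,\zeta)\le-\frac\zeta8\,\E\tau\quad\text{for all }\tau\in\T_1 .
\end{equation}
Each $f_\tau$ is convex in $(y,\zeta)$, nondecreasing in $y$ and nonincreasing in $\zeta$, and so is $w$. Together with \eqref{gauss} and \eqref{anchor}, this gives $\varphi<\infty$ on $(0,\infty)$. Since $w(y,\zeta)\ge w_\infty(y)\geq 0$, we have $\varphi\ge y_0$. The set $\{w=0\}=\{y\le-\varphi(\zeta)\}$ is convex, so $\varphi$ is convex, continuous and nonincreasing. Finally, $f_1(-\varphi(\zeta),\zeta)\le0$ yields
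\begin{equation}\label{euro}
\E\bigl(I_1^{-\varphi(\zeta)}\bigr)^+\le\zeta .
\end{equation}

\subsection*{Proof of Lemma \ref{slope}}
By \eqref{gauss}, $m(-x)$ and $\E(I_1^{-x})^+$ are both comparable to $q(x)$ for $x\ge y_0$. Moreover, $q(x+x')\le e^{-3x'^2/2}q(x)$ for $x'\ge0$. By \eqref{euro}, there is therefore a constant $L\ge2$ such that $6\,m(-\varphi(\zeta)-L+1)\le\zeta$ for all $\zeta$. For $\zeta\le1$, we apply \eqref{anchor}. For $\zeta>1$, we use $f_\tau(y,\zeta)\le f_\tau(y,1)$. After replacing $L$ by $L+\varphi(1)$, we obtain
\[
f_\tau(-\varphi(\zeta)-L,\zeta)\le-\tfrac18(\zeta\wedge1)\,\E\tau\qquad(\zeta>0,\ \tau\in\T_1).
\]
Set $c_*=1/(16(L+1))$. Since $f_\tau(-\varphi(\zeta),\zeta)\le0$, convexity in $y$ gives (a).

For (b), choose $\tau$ with $f_\tau(-\varphi(\zeta)+\eta/2,\zeta)>0$. The chord of $f_\tau(\cdot,\zeta)$ between $-\varphi(\zeta)-L$ and $-\varphi(\zeta)+\eta/2$ has slope at least $2c_*(\zeta\wedge1)\E\tau$. By convexity, the slope is at least as large over the next interval of length $\eta/2$, and (b) follows. \qed

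\subsection*{Proof of Theorem \ref{profile}(iii)}
By \eqref{euro} and \eqref{gauss}, as $\zeta\to0$ we have $\varphi(\zeta)\to\infty$ and $q(\varphi(\zeta))\le(1+o(1))\zeta$.

Conversely, fix $\eta>0$, and for small $\zeta$ define $x$ by $(1+\eta)q(x)=\zeta$. We apply Lemma \ref{crit} at the point $-x$, with $z=\zeta$ and $h=x^{-2}$. Then $k\to1$ and $m(-x+h)\sim q(x)$, so $w(-x,\zeta)=0$ for small $\zeta$. Thus $\varphi(\zeta)\le x$, that is, $q(\varphi(\zeta))\ge\zeta/(1+\eta)$.

We conclude that $q(\varphi(\zeta))\sim\zeta$, and (iii) follows by taking logarithms. \qed

\subsection*{Proof that $\varphi=y_0$ on $[\zeta_0,\infty)$}
Let $Q_u=\zeta+I^y_u$ and $\zeta_u=Q_u/(1-u)^{3/2}$. In the Markovian problem $\sup_\tau\E Q^+_\tau$, it is optimal to stop as soon as the value equals the reward \cite[Chapter I]{PS}. The value is positive before time $1$. By Brownian scaling, the optimal time is therefore
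\[
\hat\tau=1\wedge\inf\bigl\{u<1:\ \zeta_u>0,\ y+B_u\le-\sqrt{1-u}\,\varphi(\zeta_u)\bigr\},
\]
and $Q_{\hat\tau}>0$ on $\{\hat\tau<1\}$.

Let $\bar\zeta$ be the unique solution of $\varphi(\bar\zeta)=\frac32\bar\zeta$. If $u<\hat\tau$ and $\zeta_u\ge\bar\zeta$, then
\[
\frac d{du}\Bigl(Q_u-\bar\zeta(1-u)^{3/2}\Bigr)=y+B_u+\varphi(\bar\zeta)\sqrt{1-u}
>\sqrt{1-u}\,\bigl(\varphi(\bar\zeta)-\varphi(\zeta_u)\bigr)\ge0 .
\]
So the inequality $Q_u\ge\bar\zeta(1-u)^{3/2}$, once it holds, persists until $\hat\tau$. In particular,
\begin{equation}\label{safe}
Q_u\ge\bar\zeta(1-u)^{3/2}\ \text{ for some }u\le\hat\tau\quad\Longrightarrow\quad Q_{\hat\tau}\ge0 .
\end{equation}
For $\zeta\ge\bar\zeta$, this gives $w(y,\zeta)=\E I^y_{\hat\tau}\le w_\infty(y)$, and hence $\varphi(\zeta)=y_0$. Taking $\zeta=\bar\zeta$ shows that $\bar\zeta=\frac23y_0=\zeta_0$. \qed

\subsection*{Proof of Theorem \ref{profile}(ii), and end of the proof of (i)}
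Let $\mathbf b$ be a standard three-dimensional Brownian bridge. Then $\A=\int_0^1|\mathbf b_u|\,du$ is the area under the normalized Brownian excursion. The small deviation estimate for this area \cite[Section 15, formula (94)]{J} gives
\begin{equation}\label{airy}
\lim_{\alpha\downarrow0}\alpha^2\ln\PP(\A\le\alpha)=-\kappa .
\end{equation}
Under $\PP_x$, let $W$ be a Brownian motion started at $x>0$, and let $\tau_0$ be its first zero. We use two consequences of the classical relations between $W$ and the three-dimensional Bessel process \cite{RY}.

First, $\tau_0$ has density $x(2\pi u^3)^{-1/2}e^{-x^2/(2u)}$. Given $\tau_0=u$, the path $W$ is the norm of a three-dimensional Brownian bridge from a point of norm $x$ to the origin. By the triangle inequality and scaling, for $u\le1$,
\begin{equation}\label{F1}
\PP_x\Bigl(\int_0^{\tau_0}W\le\alpha\ \Big|\ \tau_0=u\Bigr)\ge\PP(\A\le\alpha-x).
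\end{equation}

Second, the law of $W$ on $\{\tau_0>u\}$ is that of $|\mathbf B|$ weighted by $x/|\mathbf B_u|$, where $\mathbf B$ is a three-dimensional Brownian motion with $|\mathbf B_0|=x$. The weight has mean at most $1$. Given $\mathbf B_u$, the path $\mathbf B$ is a centered bridge plus an affine function. By Anderson's inequality \cite{A}, shifting a centered Gaussian measure cannot increase the mass of a symmetric convex set. Hence
\begin{equation}\label{F2}
\PP_x\Bigl(\tau_0>u,\ \int_0^uW\le\alpha\Bigr)\le\PP(u^{3/2}\A\le\alpha).
\end{equation}

Put $d(\varepsilon)=\varphi(\zeta_0-\varepsilon)-y_0$. This function is convex and nondecreasing on $[0,\zeta_0)$, and $d(0)=0$. Let $\zeta=\zeta_0-\varepsilon$ and $\psi(u)=y_0(\sqrt{1-u}-1)$. The height of $y+B$ above the parabola $-y_0\sqrt{1-u}$ is
\[
R_u=y+y_0+B_u+\psi(u).
\]
Since $\zeta_0=\frac23y_0$, we have
\begin{equation}\label{area}
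Q_u=\zeta_0(1-u)^{3/2}-\Delta_u,\qquad\Delta_u=\varepsilon-\int_0^uR_v\,dv .
\end{equation}
Fix $\eta\in(0,\frac14)$.

\smallskip\noindent\textbf{Lower bound for $d$.}
Take $y=-y_0+x$ with $x>0$ small, and let $\tau=1\wedge\inf\{u:R_u=0\}$. By scaling, $\tau$ is optimal for $w_\infty(y)$, so $\E I^y_\tau\ge0$. Therefore
\[
f_\tau(y,\zeta)=\E I^y_\tau+\E Q_\tau^-\ge\E Q_\tau^- .
\]
On the other hand, $f_\tau(-y_0-d(\varepsilon),\zeta)\le0$, and $f_\tau$ is Lipschitz in $y$ with constant $\E\tau$. As $\psi(u)\le-y_0u/2$ and $\E R_\tau\ge0$, we have $\E\tau\le2x/y_0$. Thus
\begin{equation}\label{low}
\E Q_\tau^-\le\frac{2x}{y_0}\bigl(x+d(\varepsilon)\bigr).
\end{equation}

Consider the event
\[
\Lambda=\Bigl\{1-2\varepsilon\le\tau\le1-\varepsilon,\ \int_0^\tau R\le(1-2\eta)\varepsilon\Bigr\}.
\]
On $\Lambda$, \eqref{area} gives $Q_\tau\le\zeta_0(2\varepsilon)^{3/2}-2\eta\varepsilon\le-\eta\varepsilon$ for small $\varepsilon$. By Girsanov's theorem, on $\{\tau_0\le1-\varepsilon\}$ the law of $R$ stopped at its first zero has density
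\[
\exp\Bigl(\int_0^{\tau_0}\psi'\,dW-\frac12\int_0^{\tau_0}\psi'^2\Bigr)
\]
with respect to $\PP_x$. Since $\psi'<0$ and $\psi''<0$, integration by parts gives
\[
\int_0^{\tau_0}\psi'\,dW=-\psi'(0)x-\int_0^{\tau_0}\psi''W\ge0 .
\]
Also, $\frac12\int_0^{1-\varepsilon}\psi'^2=\frac{y_0^2}8\ln\frac1\varepsilon$, so the density is at least $\varepsilon$. With \eqref{F1} and the law of $\tau_0$, this yields
\[
\PP(\Lambda)\ge c\,x\,\varepsilon^2\,\PP\bigl(\A\le(1-2\eta)\varepsilon-x\bigr).
\]
We insert this bound in \eqref{low}, divide by $x$ and let $x\to0$. We obtain
\[
d(\varepsilon)\ge c\,\eta\,\varepsilon^3\,\PP\bigl(\A<(1-2\eta)\varepsilon\bigr).
\]
So $d(\varepsilon)>0$ for small $\varepsilon>0$, and by monotonicity for all $\varepsilon\in(0,\zeta_0)$. This completes the proof of (i). By \eqref{airy}, letting $\eta\to0$, we also get $\liminf_{\varepsilon\downarrow0}\varepsilon^2\ln d(\varepsilon)\ge-\kappa$.

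\smallskip\noindent\textbf{Upper bound for $d$.}
Suppose that $\gamma>0$ and $\varepsilon_1\in(0,\zeta_0)$ satisfy
\begin{equation}\label{hyp}
d(\varepsilon')\le\gamma\varepsilon'\qquad\text{for }0\le\varepsilon'\le\varepsilon_1 .
\end{equation}
Let $\gamma'=\gamma\eta^{-1-\gamma}$ and $0<\varepsilon<\varepsilon_1\eta^{3/2+\gamma}$. Take $y=-y_0-d(\varepsilon)/2$, and let $\hat\tau$ be the optimal time defined above. We have $w(y,\zeta)>0$, so $\E\hat\tau>0$. Since $\E I^{-y_0}_{\hat\tau}\le0$,
\begin{equation}\label{up}
0<w(y,\zeta)=\E I^y_{\hat\tau}+\E Q^-_{\hat\tau}\le-\frac{d(\varepsilon)}2\,\E\hat\tau+\E Q^-_{\hat\tau}.
\end{equation}
If $Q_{\hat\tau}<0$, then $\hat\tau=1$. By \eqref{safe} and \eqref{area}, the event
\[
\Lambda'=\{\hat\tau>1-\eta,\ \Delta>0\text{ on }[0,1-\eta]\}
\]
then occurs.

On $\Lambda'$, as long as $u\le1-\eta$ and $\Delta_u\le\varepsilon_1(1-u)^{3/2}$, the definition of $\hat\tau$ and \eqref{hyp} give
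\[
R_u>-\sqrt{1-u}\;d\Bigl(\frac{\Delta_u}{(1-u)^{3/2}}\Bigr)\ge-\frac{\gamma\Delta_u}{1-u}.
\]
Since $d\Delta_u/du=-R_u$, Gronwall's lemma gives $\Delta_u\le\varepsilon(1-u)^{-\gamma}<\varepsilon_1\eta^{3/2}$. By continuity, these bounds hold on the whole of $[0,1-\eta]$. We draw two consequences, both valid on $\Lambda'$.
\begin{itemize}
\item We have $Q_{1-\eta}>0$ and $y+B_{1-\eta}\ge-\varphi(\zeta_0-\varepsilon_1)$. Hence
\[
\E Q^-_{\hat\tau}\le\bigl(\varphi(\zeta_0-\varepsilon_1)+1\bigr)\PP(\Lambda').
\]
\item The path $R+\gamma'\varepsilon$ is positive on $[0,1-\eta]$. As $\Delta_{1-\eta}>0$, its integral over $[\eta,1-\eta]$ is at most $(1+\gamma')\varepsilon$.
\end{itemize}
We now apply the Markov property at time $\eta$. The drift $\psi'$ is bounded on $[\eta,1-\eta]$, so we can remove it by Girsanov's theorem and H\"older's inequality. With \eqref{F2}, we get, for every $\nu\in(0,1)$,
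\[
\PP(\Lambda')\le C_{\eta,\nu}\,\PP(\hat\tau>\eta)\,\PP\bigl((1-2\eta)^{3/2}\A\le(1+\gamma')\varepsilon\bigr)^\nu .
\]
Since $\PP(\hat\tau>\eta)\le\E\hat\tau/\eta$, the factor $\E\hat\tau$ cancels in \eqref{up}. Using \eqref{airy} and letting $\nu\to1$, we obtain
\begin{equation}\label{boot}
\limsup_{\varepsilon\downarrow0}\varepsilon^2\ln d(\varepsilon)\le-\kappa\,\frac{(1-2\eta)^3}{(1+\gamma')^2}.
\end{equation}

By convexity, \eqref{hyp} holds with $\varepsilon_1=\zeta_0/2$ and some $\gamma$. Then \eqref{boot} shows that $d(\varepsilon)=o(\varepsilon)$. Hence \eqref{hyp} holds for every $\gamma>0$, with a suitable $\varepsilon_1$. Letting $\gamma\to0$ and then $\eta\to0$ in \eqref{boot} proves (ii). \qed

\end{document}
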